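\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\parskip=6pt

\title{Packings of regular tetrahedra and octahedra\\ have density less than $0.99999$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every packing of congruent regular tetrahedra leaves uncovered a fraction of space greater than $1.1\times10^{-5}$. The best bound known to us, due to Gravel, Elser and Kallus, was $2.6\ldots\times10^{-25}$. The proof shows that at least one fifth of all faces fail to be nearly in register with a face of another tetrahedron. Such a face either has a layer of empty space above it or is crossed by an edge of a neighbor. In the second case the two tetrahedra form a groove that is too wide for one more tetrahedron and too narrow for two. For regular octahedra the same argument raises the bound on the uncovered fraction from $1.4\ldots\times10^{-12}$ to $1.2\times10^{-5}$. No computer search is used.
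\end{abstract}

\section{Introduction}

Five regular tetrahedra placed around a common edge leave a gap of about $7.36^\circ$, and for this reason regular tetrahedra do not tile space. How much of space they can fill is part of Hilbert's eighteenth problem \cite{Hilbert}. The history of the question, which begins with an error of Aristotle, is told by Lagarias and Zong \cite{LZ}.

Lower bounds on the optimal density $\phi$ come from constructions. A rapid series of these, starting with the work of Conway and Torquato \cite{CT}, led to the packing of density $4000/4671=0.8563\ldots$ found by Chen, Engel and Glotzer \cite{CEG}. For regular octahedra the densest packing known is Minkowski's lattice packing, of density $18/19$ \cite{Minkowski}.

Upper bounds have been much harder to obtain. Applying the Kepler conjecture \cite{Hales} to the inscribed spheres \cite{TJ} gives nothing for either solid. Semidefinite programming has given bounds for translates of a tetrahedron \cite{DGOV}, for congruent pentagons in the plane \cite{OV} and for congruent spherical polygons \cite{OSV}, but not for tetrahedra that are free to rotate. The first explicit bound, which to our knowledge has not been improved, is that of Gravel, Elser and Kallus \cite{GEK}. They proved $\phi\le1-2.6\ldots\times10^{-25}$ for tetrahedra and $\phi_o\le1-1.4\ldots\times10^{-12}$ for octahedra, and they asked for a much larger deficit, such as $0.01$.

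In this article we prove that
\[
\phi<1-1.1\times10^{-5}\qquad\text{and}\qquad\phi_o<1-1.2\times10^{-5}.
\]
These are Corollary \ref{main} and Theorem \ref{octa}. The deficit for tetrahedra is larger than that of \cite{GEK} by a factor of more than $10^{19}$. It remains about three orders of magnitude short of $0.01$.

We take from \cite{GEK} the plan of looking for empty space in disjoint regions along edges while avoiding vertices. We also use their observation that a half-space and two tetrahedral wedges leave a gap, whereas a half-space and three wedges overlap. Most of the loss in their bound comes from a recursion through nested balls, which is needed to detect the $7.36^\circ$ gap near an arbitrary edge. We use that small gap only once, at the scale of whole tetrahedra, to show that many edges must lie across faces. The gap next to such an edge is about $38.9^\circ$, and it can be detected without recursion.

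\section{Outline of the argument and definitions}

We fix a packing of $N<\infty$ closed regular tetrahedra of unit edge, called \emph{bodies}. We write $U$ for the set of points that lie in no body, and $\theta=\arccos(1/3)$ for the dihedral angle.

Call a face matched if it nearly coincides with a face of another body. Theorem \ref{ring} shows that one cannot cross five matched faces in succession while going around an edge, so that at least $4N/5$ faces are unmatched. To each unmatched face we assign a region of volume at least
\[
v_0=3.1\times10^{-6}.
\]
If no other face lies close to it and nearly parallel, or if the slit between the two faces is wide, the region is empty by Lemmas \ref{bare} and \ref{slit}. Otherwise the edges of the other face run across it for a definite length (Corollary \ref{stations}). Lemma \ref{slice} then finds the empty space in the grooves along these edges, except where a vertex of some body is nearby. The total effect of the vertices is bounded in Theorem \ref{void} by counting the ends of edges.

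\begin{defn}
Let $F$ be a face of a body $T$. We regard the plane of $F$ as horizontal, with $T$ below it. The \emph{height} of a point is its signed distance from this plane, and its \emph{foot} is its orthogonal projection to the plane. The \emph{depth} of a point of $F$ is its distance from the boundary of $F$. The points of depth at least $b$ form a triangle $F_b$. We call $F_{0.23}$ the \emph{core} of $F$. (The inradius of $F$ is $0.2886\ldots$.)
\end{defn}

Every vertex of a body lies either on a given face or at distance $\sqrt{2/3}$ from its plane. This gives a fact that we use repeatedly.
\begin{itemize}
\item[(D)] A point of depth $b$ in a face is at distance at least $0.94\,b$ from the plane of every other face of that body. A point of an edge at distance at least $b$ from both ends is at distance at least $0.816\,b$ from the plane of every face that does not contain the edge.
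\end{itemize}

\begin{defn}\label{partner}
Consider the faces $F'$, of bodies $T'\ne T$, with the following properties. The outer normal of $F'$ points downward. The plane of $F'$ is the graph of an affine height function $g$ of slope $|\nabla g|\le0.08$. Some point of $F'$ has its foot in the core of $F$ and its height in $[0,0.001]$. If such faces exist, we choose one and call it the \emph{partner} of $F$. We write $Q$ for the set of points of $F$ that are feet of points of $F'$, and put $\gamma=\max_Qg$. Bodies other than $T$ and $T'$ are \emph{third bodies}.
\end{defn}

The set $Q$ is convex, and $g\ge0$ on $Q$, since otherwise $F'$ would enter the interior of $T$.

\begin{defn}\label{matched}
Let $\bar T$ be the mirror image of $T$ in $F$. The face $F$ is \emph{matched} if it has a partner $F'$ and there is a proper rigid motion $\Phi=\Phi_2\Phi_1$, with $\Phi(\bar T)=T'$ and $\Phi(F)=F'$, of the following form. The motion $\Phi_1$ is a rotation through an angle $\omega$ about the vertical line through the centroid of $F$, followed by a horizontal translation $t$, where
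\begin{equation}\label{tol}
|\omega|\le0.105,\qquad |t|\le0.064-0.19\,|\omega|.
\end{equation}
The motion $\Phi_2$ has rotation angle at most $0.003$ and moves the centroid of $\Phi_1(F)$ by at most $0.0013$. We fix one such $\Phi$ for each matched face.

An unmatched face is \emph{bare} if it has no partner, \emph{loose} if it has a partner and $\gamma>0.0012$, and \emph{offset} if it has a partner and $\gamma\le0.0012$.
\end{defn}

Angles are in radians unless marked in degrees.

\section{Geometric lemmas}

The first three lemmas concern the space directly above a face, and the fourth compares two triangles in a plane. They are proved in the Appendix.

\begin{lem}\label{thin}
Let $F$ have a partner. Suppose that $x$ is the center of a disc in $Q$ of radius greater than $1.5\,\gamma'$, on which $g\le\gamma'\le0.02$. Then no third body contains a point with foot $x$ and height in $[0,g(x)]$.
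\end{lem}

\begin{lem}\label{bare}
Let $F$ be bare, and let $S_F$ be the set of points of $U$ with foot in the core of $F$ and height in $(0,0.0004)$. Then $\vol S_F\ge v_0$.
\end{lem}

\begin{lem}\label{slit}
Let $F$ have a partner $F'$. There is a set $S_F\subset U$, lying between $F$ and $F'$, with the following properties.
\begin{enumerate}
\item[(a)] Each $y\in S_F$ has its foot in the interior of $F$ and is strictly nearer to $T$ than to any other body. The open ball of radius $0.007$ about $y$ meets no edge, and no face other than $F$ and $F'$.
\item[(b)] If $\gamma>0.0012$, then $\vol S_F\ge v_0$.
\item[(c)] If $\gamma\le0.0012$, then $\vol S_F\ge0.0029\,\gamma$ and $|\nabla g|\le\gamma/0.198<0.0061$.
\end{enumerate}
\end{lem}

\begin{lem}\label{planar}
Let $F$ and $F^*$ be unit equilateral triangles in a plane. Suppose that $F^*$ meets $F_{0.2299}$ and that $\partial F^*\cap F_{0.0271}$ has length less than $0.465$. Then $F^*$ is obtained from $F$ by a rotation through an angle $\omega$ about its centroid followed by a translation $t$, where $\omega$ and $t$ satisfy \eqref{tol}.
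\end{lem}

A \emph{station} of an offset face $F$ is a point on an edge of $F'$ that is at distance at least $0.032$ from both ends of the edge and whose foot lies in $F_{0.027}$.

\begin{cor}\label{stations}
The stations of an offset face have total length at least $0.401$.
\end{cor}

\begin{proof}
Lay $F'$ down into the plane of $F$, by a rotation about the line where the two planes meet or by a vertical translation, and call the result $F^*$. By Lemma \ref{slit}(c), each point of $F'$ lands within $10^{-4}$ of its foot. In particular $F^*$ meets $F_{0.2299}$.

Suppose that $\partial F^*\cap F_{0.0271}$ had length less than $0.465$. Lemma \ref{planar} would supply the motion $\Phi_1$. The set $Q$ would contain a disc of radius $0.22$, so that $|\nabla g|\le0.0012/0.44<0.003$. It would also contain the foot of the centroid of $F'$. The motion taking $F^*$ back to $F'$ would then serve as $\Phi_2$, and $F$ would be matched.

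So the length is at least $0.465$. The triangle $F_{0.0271}$ has diameter less than $0.91$, so it comes within $0.032$ of at most one vertex of $F^*$. Removing the points within $0.032$ of that vertex costs a length of at most $0.064$, and the remaining points correspond to stations.
\end{proof}

\section{Groove lemmas}

Let $F$ be an offset face and $p$ a station on an edge $e$ of $F'$. Let $W$ be the plane of the other face of $T'$ at $e$. The \emph{groove} $G_0$ is the closed wedge of points that lie above the plane of $F$ and on the side of $W$ away from $T'$. A third body may reach slightly into the slit under $T'$. We therefore also use the wedge $G\supset G_0$ obtained by moving $W$ back by $2\gamma$.

The opening angle $\psi$ of these wedges is within $0.0061$ of $\pi-\theta$. With $\kappa=\tan(\psi/2)$, we have
\begin{equation}\label{psi}
109.1^\circ\le\psi\le109.9^\circ,\quad 1.404<\kappa<1.43,\quad \sec(\psi/2)<1.75,\quad \sin\psi>0.94,\quad|\cos\psi|<0.341 .
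\end{equation}
Choose Cartesian coordinates $(\xi,h,z)$ in which $G=\{|\xi|\le\kappa h\}$. We call $h$ the \emph{level}. A point of $G$ at distances $d_1,d_2$ from its two boundary planes has level $(d_1+d_2)/(2\sin(\psi/2))$. The edge $e$ makes an angle less than $0.007$ with the $z$-axis. By Corollary \ref{stations}, the stations of $F$ therefore have total measure at least $0.4$ when those on each edge are parametrized by $z$.

The \emph{slice} at $p$ is the plane $z=z(p)$. It meets the edges of $G$ and $G_0$ at points $o$ and $o'$. From \eqref{psi} we get
\[
|o-o'|\le2.13\,\gamma,\qquad|p-o'|\le1.07\,\gamma,\qquad1.2\,\gamma\le h(o')\le1.3\,\gamma .
\]
The foot of $p$ is within $2.5\,\gamma\le0.003$ of $o$. Hence $o$ has depth at least $0.024$ in $F$, and $|p-o|\le0.0033$.

Within the slice, let $\Delta_r$ be the triangle $G\cap\{h\le r\}$ and let $I_r$ be the segment $G_0\cap\{h=r\}$. The triangle lies within distance $1.75\,r$ of $o$ and has diameter at most $2.86\,r$. For $r\ge2\gamma$,
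\begin{equation}\label{Ir}
2.8\,(r-2\gamma)\le|I_r|\le2.86\,(r-\gamma).
\end{equation}
We put $r_0=0.004$, and let $B$ be the ball about $o$ of radius $5.5\,r_0=0.022$.

\begin{lem}\label{confine}
Every point of a third body that lies in $B$ lies in $G$. If its level is at least $2\gamma$, it lies in $G_0$.
\end{lem}

\begin{proof}
By (D), inside $B$ the body $T$ coincides with a half-space and the body $T'$ with its dihedral wedge at $e$. The feet of the points of $B$ are within $0.025$ of the foot of $p$. Lemma \ref{slit}(c) therefore gives $g\le1.14\,\gamma$ at these feet. So a point $y\in B\setminus G_0$ of a third body lies between the planes of $F$ and $F'$, at height at most $1.14\,\gamma$.

Suppose that $y$ is more than $2\gamma$ behind $W$. The point vertically above $y$ in the plane of $F'$ is then more than $(2-0.341\cdot1.14)\gamma\ge1.6\,\gamma$ behind $W$. So the foot of $y$ is more than $1.5\,\gamma$ inside the projection of the line of $e$. It is also at least $0.002>1.5\,\gamma$ inside $F$ and inside the projections of the other two edges of $F'$. This contradicts Lemma \ref{thin}. Hence $y\in G$, and its level is less than $3.14\,\gamma/(2\sin(\psi/2))\le2\gamma$.
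\end{proof}

We call the station $p$ \emph{$r$-bad} if $\Delta_r$ contains a point of an edge of some body that is at distance less than $4.5\,r$ from an end of that edge.

\begin{lem}\label{slice}
Let $3\gamma<r\le r_0$, and suppose that $p$ is not $r$-bad. Suppose also that the slice contains no vertex of a body and that no edge of a third body meets $I_r$. Then $U\cap I_r$ has length at least $r-2\gamma$.
\end{lem}

\begin{proof}
The bodies $T$ and $T'$ meet $I_r$ at most in its endpoints. If no third body meets $I_r$, the claim follows from \eqref{Ir}.

\emph{Step 1: the shape of a section.} Let $K$ be a third body that meets $I_r$. Its section by the slice is a convex polygon. Let $v$ be a vertex of this polygon of least level. By Lemma \ref{confine}, the segment from a point of $K\cap I_r$ to $v$ cannot leave $\Delta_r$, so $v\in\Delta_r$. Thus $v$ lies on an edge of $K$, at distance at least $4.5\,r$ from both ends. Let $\tau$ be a unit vector along this edge, and $\beta$ the acute angle between the edge and the $z$-axis.

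Write $v-o=a_1w_1+a_2w_2$, where $w_1,w_2$ are unit vectors along the two sides of $\Delta_r$ at $o$. Then $a_1+a_2\le1.75\,r$. Let $\mu$ increase from $0$ to $4.5\,r$. As long as both points $v\pm\mu\tau$ lie in $B$, they lie in $G$. The component of $\mu\tau$ in the slice is then $b_1w_1+b_2w_2$ with $|b_i|\le a_i$, so $\mu\sin\beta\le1.75\,r$. It follows that
\[
|v\pm\mu\tau-o|^2\le3\,(1.75\,r)^2+(4.5\,r)^2<(5.5\,r)^2 .
\]
So the two points never leave $B$. We conclude that $\sin\beta\le1.75/4.5$, whence $\beta<22.9^\circ$ and $\cos\beta>0.921$.

Let $\theta_K$ be the angle of the polygon at $v$. Projection along $\tau$ takes this angle to $\theta$, and it acts on the slice with singular values $1$ and $\cos\beta$. Such a map distorts an angle most when a principal axis bisects it. Hence $\tan(\theta_K/2)/\tan(\theta/2)$ lies between $\cos\beta$ and $\sec\beta$, which gives
\begin{equation}\label{thetaK}
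66.1^\circ\le\theta_K\le75.1^\circ .
\end{equation}
Each of the two sides at $v$ lies in a face of $K$ and makes an angle at least $90^\circ-\beta$ with the edge. By the law of sines its length is at least
\[
4.5\,r\,\frac{\sin60^\circ}{\sin(30^\circ+\beta)}>4.88\,r .
\]
This exceeds the diameter of $\Delta_r$, so both sides leave $\Delta_r$ through $I_r$. Let $\chi_-<\chi_+=\chi_-+\theta_K$ be their directions, measured from the $h$-axis.

\emph{Step 2: one body.} We show that $|I_r\setminus K|\ge r-2\gamma$. Put $h_*=\max(h(v),2\gamma)$. For $h_*\le h\le r$, let $u_-(h)$ and $u_+(h)$ be the lengths of the parts of $I_h$ to the left and right of $K$. These are nonnegative affine functions with slopes $\kappa+\tan\chi_-$ and $\kappa-\tan\chi_+$. By \eqref{Ir},
\[
u_-(h_*)+u_+(h_*)\ge2.8\,(h_*-2\gamma).
\]
Note that $\kappa-\tan(\theta_K-\psi/2)\ge1.404-\tan20.55^\circ>1$.

Suppose first that both slopes are nonnegative. Then $\theta_K-\psi/2\le\chi_+\le\psi/2$. By convexity of the tangent, the sum of the slopes is at least $\kappa-\tan(\theta_K-\psi/2)>1$, and the claim follows.

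Suppose instead that $u_+$ has negative slope; the other case is symmetric. Then $\chi_->\psi/2-\theta_K$, so $u_-$ has slope greater than $1$. The triangle $\Delta_{1.6r}$ lies in $B$ and has diameter less than $4.6\,r$. So the right side of the section reaches level $1.6\,r$ inside $G_0$. This gives $u_+(r)\ge\frac38u_+(h_*)$, and
\[
u_-(r)+u_+(r)\ge(r-h_*)+\tfrac38\cdot2.8\,(h_*-2\gamma)\ge r-2\gamma .
\]

\emph{Step 3: several bodies.} Suppose that $k\ge2$ third bodies meet $I_r$. By Step 2 and \eqref{Ir}, each covers a length at most $1.86\,r$. By the law of sines, its two sides reach $I_r$ within distance $1.86\,r/\sin66.1^\circ<2.04\,r$ of $v$. Each side therefore continues for at least $2.8\,r$ beyond $I_r$.

The bodies leave $k+1$ gaps in $I_r$, of lengths $u_0,\dots,u_k\ge0$. From the two ends of each gap rise two segments of length $2.8\,r$, each on a side of a section or on the boundary of $G_0$. These segments lie in $B$ and do not cross. For the $j$th gap, let $\zeta_j$ be the direction of the left segment minus that of the right one. The sum of these angles telescopes:
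\begin{equation}\label{telescope}
\sum_j\zeta_j=\sum_K\theta_K-\psi\ge2\cdot66.1^\circ-109.9^\circ=22.3^\circ .
\end{equation}
If $\zeta_j>0$, the lines of the two segments form a triangle with base $u_j$ and opposite angle $\zeta_j$. One of its other sides has length at least $2.8\,r$, so $u_j\ge2.8\,r\sin(\min(\zeta_j,90^\circ))$. By concavity of the sine, $\sum_ju_j\ge2.8\,r\sin22.3^\circ>r$.
\end{proof}

For an offset face $F$ and an edge $e$ of its partner, we call the union of the triangles $\Delta_{r_0}$ over all stations on $e$ a \emph{prism}.

\begin{lem}\label{disjoint}
The prisms are pairwise disjoint. The sets $S_F$ of the unmatched faces are pairwise disjoint, and they miss all the segments $I_r$ with $3\gamma<r\le r_0$.
\end{lem}

\begin{proof}
We first prove the following statement.
\begin{itemize}
\item[($*$)] If $y\in\Delta_{r_0}$ at a station of $F$, then no face $F_1\ne F$ has a point $o_1$ of depth at least $0.024$ within distance $0.007$ of $y$.
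\end{itemize}
Such a point would be within $0.014$ of $o$ and within $0.018$ of $p$. By (D), $F_1$ would belong to a third body. Let $o_1=(\xi_1,h_1,z_1)$. The face $F_1$ contains a segment of length $0.024$ that starts at $o_1$, lies in the plane $z=z_1$, and does not rise in level. Since $h_1\le0.011$ and $|z_1-z(p)|\le0.007$, the triangle $G\cap\{h\le h_1,\ z=z_1\}$ lies in the interior of $B$. By Lemma \ref{confine} the segment cannot leave this triangle. But $o_1$ is within $0.014$ of its lowest vertex, and within
\[
|\xi_1|+\kappa h_1\le2\kappa r_0+1.75\cdot0.007<0.024
\]
of the other two. This proves ($*$).

Prisms of different faces are disjoint by ($*$), applied with $o_1$ the point $o$ of the second prism. Stations on different edges of one partner are at least $0.032$ apart, while each $\Delta_{r_0}$ lies within $0.011$ of its station. So these prisms are disjoint as well.

By ($*$) again, no prism meets the set $S_F$ of a bare face. A point of $I_r$ is at distance less than $1.75\,(r-1.2\,\gamma)+1.07\,\gamma\le0.007$ from the edge point $p$. By Lemma \ref{slit}(a) it lies in none of the other sets $S_F$. The same lemma shows that the sets $S_F$ of faces with partners are pairwise disjoint.

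Finally, suppose that $y\in S_F\cap S_{F_1}$, where $F$ is bare and $F_1\ne F$. Heights now refer to $F$. We claim that $y$ is within $0.0004$ of $F_1$, and that $F_1$ faces downward with slope at most $0.08$. If $F_1$ has a partner, Lemma \ref{slit}(a) shows that this partner is $F$ and that $y$ is nearer to $F_1$ than to $F$, which proves the claim. If $F_1$ is bare, its core contains a point within $0.0008$ of the core of $F$. By (D) the two faces belong to different bodies. The disc of radius $0.1$ in $F_1$ about that point cannot enter $T$, so $F_1$ has slope less than $0.01$. It faces downward because the bodies do not overlap.

In both cases the vertical line through $y$ meets $F_1$ at a height in $[0,0.001]$. So $F_1$ has the properties in Definition \ref{partner}, and $F$ is not bare.
\end{proof}

\section{The density bound for regular tetrahedra}

We now count the unmatched faces and add up the empty space that they provide.

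\begin{thm}\label{ring}
At least $4N/5$ faces are unmatched.
\end{thm}

\begin{proof}
A \emph{flag} is a face together with one of its edges. There are $12N$ flags. If $F$ is matched, the \emph{successor} of the flag $(F,e)$ consists of the edge $\Phi(e)$ and the face of $T'$ other than $F'$ that contains it.

Distinct flags have distinct successors. Indeed, a successor determines $F'$ and $\Phi(e)$. The center of $T$ is within $0.07$ of the mirror image of the center of $T'$ in $F'$. This determines $T$, because the centers of distinct bodies are at least $1/\sqrt6$ apart. The centroid of $F$ is within $0.07$ of that of $F'$, which determines $F$, and then $\Phi$ determines $e$.

We shall show that five successive flags cannot all have matched faces. Every flag then leads, in at most four steps, to a flag with an unmatched face, and at most five flags lead to any one such flag. The number $m$ of unmatched faces therefore satisfies $12N\le5\cdot3m$, as required.

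Suppose that five successive flags have matched faces $F_1,\dots,F_5$. Let $F_j$ belong to $T_{j-1}$ and its partner to $T_j$, and let $e$ be the edge of the first flag. Let $\rho$ be the rotation through $\theta$ about $e$ that takes $T_0$ to its mirror image in $F_1$. Then $T_5=\Psi(T_0)$, where
\[
\Psi=\varphi_1\rho\,\varphi_2\rho\cdots\varphi_5\rho
\]
and each $\varphi_j$ is a motion of the form in Definition \ref{matched}, relative to $F_1$. Removing the $\varphi_j$ one at a time, starting from the right, gives
\begin{equation}\label{hybrid}
|\Psi v-\rho^5v|\le\sum_{k=1}^5|\varphi_{6-k}\,\rho^kv-\rho^kv| .
\end{equation}
Consider a point within $1.2$ of the centroid of $F_1$ and at distance $q$ from the normal line through that centroid. Each $\varphi_j$ moves it by at most
\begin{equation}\label{lever}
|t|+q|\omega|+0.0013+0.003\cdot1.2\le0.069+0.105\max(q-0.19,\,0).
\end{equation}

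Let $v$ be a vertex of $T_0$. If $v$ is an end of $e$, then $q<0.578$ in all five terms of \eqref{hybrid}. Otherwise the five values of $q$ are $\frac{\sqrt3}{2}|\cos i\theta-\frac13|$, for $i=0,\dots,4$ or for $i=1,\dots,5$. For $i=0,\dots,5$ these numbers are at most
\[
0.578,\quad0,\quad0.963,\quad1.027,\quad0.107,\quad0.571 .
\]
In every case the sum in \eqref{hybrid} is at most $5\cdot0.069+0.105\cdot2=0.555$. The rotation $\rho^5$ has angle $2\pi-5\theta<0.129$ and moves $v$ by less than $0.112$. So $\Psi$ moves every vertex of $T_0$ by less than $0.67$.

The minimal width of $T_0$ is $1/\sqrt2>0.67$. If a plane separated $T_0$ from $T_5$, the vertex of $T_0$ farthest from that plane would move by at least this width. Hence $T_5=T_0$. Since $\Psi$ moves each vertex by less than $1$, it is the identity.

Let $n_j$ be the outer unit normal of $F_j$, with indices modulo $5$. If all the $\varphi_j$ were trivial, $n_{j-1}$ and $n_{j+1}$ would lie at angle $\theta$ from $n_j$, on opposite sides of it. Allowing for the twist $\omega$ about $n_j$ and for the tilts, we get
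\[
n_j\cdot n_{j+1}\ge\tfrac13-0.003>0.33,\qquad
n_{j-1}\cdot n_{j+1}\le\tfrac19-\tfrac89\cos0.105+0.006<-0.766 .
\]
Therefore
\[
0\le\Bigl|\sum_{j=1}^5e^{4\pi\mathrm{i}j/5}\,n_j\Bigr|^2
=5+2\cos\tfrac{4\pi}5\sum_jn_j\cdot n_{j+1}+2\cos\tfrac{2\pi}5\sum_jn_{j-1}\cdot n_{j+1}
<5-8.09\cdot0.33-3.09\cdot0.766 .
\]
The last number is negative, which is a contradiction.
\end{proof}

\begin{thm}\label{void}
The points of $U$ within distance $1$ of the packing have volume at least $1.32\times10^{-6}\,N$.
\end{thm}

\begin{proof}
By Lemma \ref{disjoint} we may add the volumes of the sets $S_F$ and the uncovered volumes swept out by the segments $I_r$. Each bare or loose face contributes at least $v_0$, by Lemmas \ref{bare} and \ref{slit}.

For an offset face we integrate Lemma \ref{slice} over $z$ and $r$. Its last two hypotheses hold for almost all pairs $(z,r)$. If no station were bad, the face would contribute at least
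\begin{equation}\label{gross}
0.0029\,\gamma+0.4\int_{3\gamma}^{r_0}(r-2\gamma)\,dr=3.2\times10^{-6}-0.0003\,\gamma+0.6\,\gamma^2>v_0 .
\end{equation}

It remains to account for the bad stations. Fix $r$. The parts of edges within $4.5\,r$ of their ends have total length $12\cdot4.5\,rN=54\,rN$. Each of their points lies in at most one prism, and projection to the $z$-axis of that prism does not increase length. So the $r$-bad stations of all faces together have measure at most $54\,rN$. Discarding them reduces the sum of the contributions \eqref{gross} by at most
\[
\int_0^{r_0}54\,rN\cdot r\,dr=18\,r_0^3N=1.152\times10^{-6}\,N .
\]
By Theorem \ref{ring}, the total is at least $(0.8\cdot3.1-1.152)\times10^{-6}\,N=1.328\times10^{-6}\,N$.
\end{proof}

\begin{cor}\label{main}
The optimal packing density of congruent regular tetrahedra satisfies $\phi<1-1.1\times10^{-5}$.
\end{cor}

\begin{proof}
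Let $V=\sqrt2/12$ be the volume of a body, and let $c=1.32\times10^{-6}$. If $N$ bodies are packed in a cube of side $L$, Theorem \ref{void} gives $N(V+c)\le(L+2)^3$. Letting $L\to\infty$, we obtain $\phi\le1-c/(V+c)$, and $c/(V+c)>1.1\times10^{-5}$.
\end{proof}

\section{The regular octahedron}

The faces of a unit regular octahedron are also unit equilateral triangles, and the argument carries over with the same constants.

\begin{thm}\label{octa}
The optimal packing density of congruent regular octahedra satisfies $\phi_o<1-1.2\times10^{-5}$.
\end{thm}

\begin{proof}
Now $\theta=\arccos(-1/3)$. Every vertex not on a face is again at distance $\sqrt{2/3}$ from its plane, so (D) holds. We list all the steps that change.

\begin{itemize}
\item In Lemma \ref{thin}, the ratio of circumradius to inradius is $\sqrt3<3$, so the proof applies.

\item In Lemma \ref{bare}, the diameter of a body is $\sqrt2$, and we take $\lambda=0.08/\sqrt2$. The face normals are $\pm$ those of a tetrahedron, so every projection has area at least $\sqrt2/2$, and \eqref{sweep} is unchanged. Two outer normals still make an angle of at least $\arccos(1/3)$.

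\item The groove has $70.1^\circ\le\psi\le70.9^\circ$ and $0.7<\kappa<0.72$, and $1.7\,\gamma\le h(o')\le1.75\,\gamma$. The last three bounds in \eqref{psi}, and the upper bounds on distances, remain valid. The triangle $\Delta_r$ now has diameter at most $1.44\,r$. Lemma \ref{confine} holds with the level $2\gamma$ replaced by $3\gamma$, because $3.14/(2\sin(\psi/2))<3$.

\item In Lemma \ref{slice}, if no third body meets $I_r$, we use $|I_r|\ge1.4\,(r-1.75\,\gamma)\ge r-2\gamma$. Otherwise Step 1 gives $\theta_K>104^\circ$ in place of \eqref{thetaK}, and the sides continue for at least $4.88\,r-1.44\,r>2.8\,r$ beyond $I_r$. The sum in \eqref{telescope} exceeds $22.3^\circ$ already for $k=1$. So Step 3 applies to every $k\ge1$, and Step 2 is not needed.

\item In Theorem \ref{ring}, three successive flags cannot all have matched faces. To see this, let $\Psi=\varphi_1\rho\,\varphi_2\rho\,\varphi_3\rho$, and let $v$ be the center of $T_0$. The points $\rho^kv$ are at distance $1/2$ from the midpoint of $e$, so $q<0.79$ for each of them. By \eqref{lever} and the analogue of \eqref{hybrid}, $|\Psi v-\rho^3v|<0.4$. The rotation $\rho^3$ has angle $2\pi-3\theta=0.551\ldots$ and moves $v$ by less than $0.28$. Since $0.68$ is less than twice the inradius $1/\sqrt6$, we get $T_3=T_0$, so $\Psi$ is a symmetry of $T_0$. Its rotation angle is within $3\cdot0.108$ of $0.551\ldots$, and so lies strictly between $0$ and $\pi/2$. No symmetry of the octahedron has such an angle. There are $24N$ flags, so at least $8N/3$ faces are unmatched.

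\item In Theorem \ref{void}, each body has $24$ ends of edges, so the bad stations cost at most $36\,r_0^3N$.
\end{itemize}

The uncovered volume per body is therefore at least $(\frac83\cdot3.1-2.304)\times10^{-6}>5.9\times10^{-6}$. A body has volume $\sqrt2/3$, and the theorem follows as in Corollary \ref{main}.
\end{proof}

\section{Conclusion and remaining losses}

We have shown that neither regular tetrahedra nor regular octahedra can fill $99.999\%$ of space. The challenge in \cite{GEK}, to prove a deficit of $0.01$, remains open. The densest known packing of tetrahedra has deficit $0.1436\ldots$.

The proof of Theorem \ref{void} shows where the main loss lies. The grooves yield a volume of order $r_0^2$, the vertices cost a volume of order $r_0^3$, and the balance between these terms keeps $r_0$ small. We charge for all twelve ends of edges of every tetrahedron, although we collect from only one face in five. A larger guaranteed proportion of unmatched faces would help, as would a version of Lemma \ref{slice} that finds empty space near a vertex instead of discarding the slice. We do not expect a different choice of constants alone to come close to $0.01$.

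\appendix
\section{Proofs of the geometric lemmas}

\begin{proof}[Proof of Lemma \ref{thin}]
Suppose that a third body $K$ contains such a point $y$. Choose $\varrho$ slightly larger than $\gamma'/2$, so that $3\varrho$ is less than the radius of the disc. The circumradius of $K$ is three times its inradius. Shrinking the inscribed ball toward $y$ therefore gives a ball in $K$ of radius $\varrho$ whose center $c$ is within $3\varrho$ of $y$.

Except for $y$, the segment $yc$ lies in the interior of $K$, so it misses $T$ and $T'$. Hence $c$ lies between $F$ and $F'$, above the disc. The vertical segment through $c$ from $F$ to $F'$ has length at most $\gamma'<2\varrho$. One of its ends is then interior to $K$, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bare}]
The core $D$ has area $A=0.01788\ldots$ and perimeter $P=0.6097\ldots$. Put $\eta=0.0004$. For each body $K$ whose interior meets the slab $D\times[0,\eta]$, let $D_K$ be the projection of its part in the slab, and let $\ell_K$ be the diameter of $D_K$.

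We first bound $\sum\ell_K$. For a unit vector $u$, the four numbers $n_i\cdot u$ formed with the face normals of $K$ have sum $0$ and sum of squares $4/3$. Hence $\sum|n_i\cdot u|\ge\sqrt{8/3}$, and every projection of $K$ has area at least $\frac12\cdot\frac{\sqrt3}4\sqrt{8/3}=\sqrt2/4$.

The part of $K$ in the slab contains a segment $\sigma$ of length at least $\ell_K$. With $\lambda=0.08$, the set $(1-\lambda)\sigma+\lambda K$ lies in $K$ and has volume at least
\begin{equation}\label{sweep}
0.92\,\ell_K\cdot0.08^2\cdot\sqrt2/4>0.00208\,\ell_K .
\end{equation}
It lies within distance $d=0.08$ of the slab. It has no point of negative height, since by (D) such a point would be interior to $T$. These sets are therefore packed in a region of volume
\[
Ad+\tfrac\pi4Pd^2+\tfrac{2\pi}3d^3+\eta\,(A+Pd+\pi d^2)<0.00561 .
\]
It follows that $\sum\ell_K<2.7$.

The lower boundary of $K$ over $D_K$ is the graph of a convex, piecewise affine function $g_K$ with values in $[0,\eta]$. Since $F$ is bare, every piece has slope greater than $0.08$. Two outer normals of $K$ make an angle of at least $\arccos(1/3)$, so at most one piece has slope less than $1/\sqrt2$. The part of $\{g_K\le b\}$ in that piece lies in a strip of width $12.5\,b$, and so has area at most $12.5\,b\,\ell_K$. The level curves of $g_K$ are convex and have length at most $\pi\ell_K$. By the coarea formula, the other pieces contribute an area of at most $\sqrt2\,\pi b\,\ell_K$.

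Thus at height $b$ the bodies cover an area of at most $17\,b\sum\ell_K\le45.9\,b$ above $D$, and
\[
\vol S_F\ge\int_0^\eta(0.01788-45.9\,b)\,db=3.48\times10^{-6}>v_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{slit}]
Take a point of $F'$ with foot in the core of $F$ and height in $[0,0.001]$. One of its barycentric coordinates in $F'$ is at least $1/3$. So $F'$ contains a $60^\circ$ sector of radius $0.23<\sqrt3/6$ with apex at that point. The projection $Q_0$ of this sector lies in $Q$. Projection shortens lengths by a factor of at least $0.9968$. So $Q_0$ has area at least $0.0276$ and width at least $0.198$, and it contains a disc of radius $0.0764$, with center $c$ say. On $Q_0$ we have $g\le0.001+0.08\cdot0.23<0.02$, and $|\nabla g|\le\max_{Q_0}g/0.198$.

If $\max_{Q_0}g>0.0012$, put $Q'=Q_0$. Otherwise $|\nabla g|<0.0061$ and $\gamma\le0.0073$, and we put $Q'=Q$. In both cases $\gamma'=\max_{Q'}g\le0.02$. Moreover $\gamma'>0.0012$ if $\gamma>0.0012$, and $\gamma'=\gamma$ otherwise.

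Shrink $Q'$ toward $c$ by the factor $k=1-(2\gamma'+0.0075)/0.0764$ to obtain a set $Q''$. Every point of $Q''$ is the center of a disc of radius $2\gamma'+0.0075$ in $Q'$. Let $S_F$ consist of the points with foot $x\in Q''$ and height in $(0,\,0.49\,g(x))$.

For $y\in S_F$, consider the open ball of radius $\gamma'/2+0.007$ about $y$. This radius is less than $0.94\,(2\gamma'+0.0075)-\gamma'$. By (D), the ball lies on the inner side of every face plane of $T$ and $T'$ other than those of $F$ and $F'$. So its points below $F$ are interior to $T$, and its points above $F'$ are interior to $T'$. Its remaining points lie in no third body, by Lemma \ref{thin}. The distance from $y$ to $T$ is less than $0.49\,g(x)$, and the distance to $T'$ is at least $0.51\cdot0.9968\,g(x)$. This proves (a), and shows that $S_F\subset U$.

The mean of a nonnegative affine function on a planar convex set is at least one third of its maximum. Also $g(c+k(x-c))\ge k\,g(x)$ for $x\in Q'$. Therefore
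\[
\vol S_F\ge0.49\,k^3\int_{Q'}g\ge0.0045\,\gamma'\,(0.9-26.2\,\gamma')^3 .
\]
The right side is log-concave in $\gamma'$. It exceeds $3.5\times10^{-6}$ at $\gamma'=0.0012$ and at $\gamma'=0.02$, which gives (b). For $\gamma'\le0.0012$ it is at least $0.0029\,\gamma'$, which gives (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{planar}]
Put $s=0.0271$. The triangle $F_s$ has inradius $\varrho=0.26157\ldots$ and diameter less than $1$. Call the components of the part of $\partial F^*$ interior to $F_s$ \emph{arcs}. Each arc contains at most one vertex of $F^*$.

We first show that an arc through a point $y$ at distance $b$ from $\partial F_s$ has length at least $4b/\sqrt3$. On one side of $y$ the arc runs straight, in a direction $u_1$, to a side of $F_s$ with outer normal $n_1$. On the other side it runs in the direction $-u_1$, and then possibly in a direction $u_2$ at $60^\circ$ to $u_1$, to a side with outer normal $n_2$. Let $\alpha_1$ be the angle between $u_1$ and $n_1$. Let $\alpha_2$ be the least angle between $n_2$ and a direction used on the second side. The arc has length at least $b\,(\sec\alpha_1+\sec\alpha_2)$. The angle between $n_1$ and $n_2$ is $0^\circ$ or $120^\circ$, while $u_1$ makes an angle of $180^\circ$ or $60^\circ$ with the other directions. Hence $\alpha_1+\alpha_2\ge60^\circ$, and the claim follows from the convexity of the secant.

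Since $4\,(0.2299-s)/\sqrt3>0.465$, the boundary of $F^*$ misses $F_{0.2299}$. So $F^*$ contains $F_{0.2299}$, and in particular the centroid of $F$.

Next, $F^*$ meets every side of $F_s$. Otherwise some arc would cross the segment from the centroid to the midpoint of a missed side. The crossing point is at distance at least $\varrho$ from the two other sides, on which the arc must end. The arc would then have length at least $2\varrho>0.465$.

It follows that each vertex $V$ of $F_s$ outside $F^*$ is cut off by its own arc. Let $b_V$ be the larger of the distances from $V$ to the two ends of this arc, and put $b_V=0$ if $V\in F^*$. By the law of sines, $b_V$ is at most $2/\sqrt3$ times the length of the arc. So $\sum b_V<0.537$.

After a reflection we may assume that $F^*$ is obtained from $F$ by a rotation through $\omega\in[0,\pi/3]$ and a translation $t$. Let $\nu_1,\nu_2,\nu_3$ be the outer normals of $F^*$. Each $\nu_i$ makes the angle $\omega$ with the normal of a side of $F_s$, and the extreme point of $F_s$ in the direction $\nu_i$ is an end $V_i$ of that side. The three $V_i$ are distinct. The signed distance by which $V_i$ lies beyond the $i$th side of $F^*$ is $\bar x+y_i$, where
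\[
\bar x=-s+\varrho\,(\sqrt3\sin\omega+\cos\omega-1),\qquad y_i=-t\cdot\nu_i,\qquad y_1+y_2+y_3=0 .
\]
Along the side of $F_s$ this distance decreases at the rate $\sin\omega$, and the side reaches $F^*$ within distance $b_{V_i}$. Hence
\begin{equation}\label{excess}
\bar x+y_i\le b_{V_i}\sin\omega .
\end{equation}
Summing over $i$ gives $0.822\sin\omega-0.785\,(1-\cos\omega)\le0.0813$. The left side is concave on $[0,\pi/3]$, and it exceeds $0.0813$ at $\omega=0.105$ and at $\omega=\pi/3$. So $\omega<0.105$.

In this range $\bar x\ge-s+0.439\sin\omega$. Using \eqref{excess} for one index, and then for the other two, we obtain
\[
y_i\le s+0.098\sin\omega<0.0374,\qquad-y_i\le2s-0.341\sin\omega .
\]
Every direction is within $30^\circ$ of one of the vectors $\pm\nu_i$. Therefore
\[
|t|\le\tfrac2{\sqrt3}\max_i|y_i|\le\max(0.0432,\ 0.0626-0.39\sin\omega)\le0.064-0.19\,\omega .\qedhere
\]
\end{proof}

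\end{document}
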